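# Outage and Capacity of Arbitrary Cellular Networks: Optimality of the Hexagonal Layout under Steep Path Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Success probabilities are known for Poisson networks and can be computed for lattices, but it is not known which placement of the transmitters is best. The triangular lattice, whose cells are hexagons, has long been assumed to be the answer.

This assumption is proved here for steep path loss. There is an absolute constant $\alpha_0$ such that, for every path loss exponent $\alpha\ge\alpha_0$ and every threshold, the triangular lattice has the largest success probability of all stationary planar layouts under Rayleigh fading. All interferers are taken into account. Among periodic layouts, it is the only optimum. It therefore also maximizes the throughput and the ergodic capacity. The constant $\alpha_0$ is not computed.

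Further, if only the nearest interferer is counted, the triangular lattice is shown to be optimal for every exponent and every fading law. This yields an explicit outage bound that holds for all layouts.

## I. Introduction

### A. Background

Hexagonal cells have been the reference design since the beginning of cellular systems [2]. In the stochastic geometry literature they serve as the best case, against which Poisson and other random layouts are measured [3]–[5]. The evidence for this role consists of numerical comparisons between particular layouts. To our knowledge, optimality among all layouts has not been proved for any path loss exponent.

The difficulty is that the signal-to-interference ratio (SIR) is not a sum over pairs of nodes. It couples the shape of a cell to the positions of all interferers. It is also scale-invariant, so a competing layout may mix cells of very different sizes.

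### B. The placement axis of the uncertainty cube

The uncertainty cube of [1] classifies networks by coordinates $(u_l,u_f,u_a)$, which measure the randomness of the placement, the fading, and the channel access. We consider $(u_l,1,0)$ networks, in which the fading is Rayleigh and all base stations transmit, and we optimize over the placement. The main result (Propositions 7 and 8) is that

$$p_s(\theta)\le \hat p_s(\theta)\qquad\text{for all layouts, all }\theta>0,\text{ and all }\alpha\ge\alpha_0,$$

where $\hat p_s$ is the success probability of the triangular lattice.

The proof has three parts:

1. A sharp inequality for each Delaunay triangle settles the case of one interferer, and leaves a margin for every triangle that is not equilateral.
2. Where the layout is close to a lattice, the remaining interferers are handled by a second-order expansion.
3. Elsewhere, the margins pay for ignoring the remaining interferers.

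### C. Models, notation, and definitions

*Channel model.* Powers decay as $r^{-\alpha}$ with $\alpha>2$. All base stations use the same power, and there is no noise. The fading is iid, and Rayleigh unless stated otherwise.

*Network model.* Until Section VII, a layout is a nonempty periodic subset of $\mathbb R^2$ with finitely many points per period. A period has area $\mathcal A$, and sums over all base stations, edges, or triangles extend over one period. The receiver is uniformly distributed and is served by its nearest base station. A hat refers to the triangular lattice with unit spacing.

*Success probability $p_s$.* If $x(y)$ is the base station nearest to $y$, the product form for Rayleigh fading gives

$$p_s(\theta)=\mathbb P[\mathrm{SIR}>\theta]=\frac1{\mathcal A}\int\prod_{x\ne x(y)}\frac{1}{1+\theta\,|y-x(y)|^\alpha/|y-x|^\alpha}\,dy .\tag{1}$$

*Distortion $X$.* Fix a periodic Delaunay triangulation. A triangle $T$ has area $|T|$ and sides $a_1,a_2,a_3$, and $t_i$ is the cotangent of the angle opposite $a_i$. For $\{i,j,k\}=\{1,2,3\}$,

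$$t_1t_2+t_2t_3+t_3t_1=1,\qquad a_i^2=2|T|(t_j+t_k).$$

The distortion of $T$ is

$$X(T)\triangleq(t_1+t_2+t_3)^2-3=\frac{\sum_{i<j}(a_i^2-a_j^2)^2}{8|T|^2}.$$

It vanishes only if $T$ is equilateral. The fact that $X\ge0$ is Weitzenböck's inequality $\sum a_i^2\ge4\sqrt3\,|T|$.

*Rays.* Consider the ray from a base station $x$ in direction $\varphi$. Let another base station $x_j$ lie at distance $\ell_j$ from $x$, at an angle to the ray whose cosine is $u_j$. For $\tau\ge1$, the convex set $\{y:|y-x_j|\ge\tau|y-x|\}$ meets the ray in a segment of length $\ell_j/F(u_j,\tau)$, where

$$F(u,\tau)\triangleq u+\sqrt{u^2+\tau^2-1}.$$

$F$ is nondecreasing in both arguments, and $\tau-1\le F\le\tau+1$.

*Facing neighbor.* The ray leaves the Voronoi cell of $x$ through the bisector of some neighbor. This is the facing neighbor, and it carries the index $0$.

*Constants.* The letters $c$ and $C$ denote positive absolute constants whose values may change. They do not depend on $\alpha$, $\theta$, or the layout.

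## II. Related Work

### A. $(1,1,0)$: Poisson layouts

The success probability of a Poisson layout is derived in [3], where grids are used as the optimistic benchmark. The outage curves of other layouts are close to horizontal shifts of the Poisson curve. At small $\theta$, the shift is determined by the mean interference-to-signal ratio (MISR) [4], [5].

### B. $(0,u_f,0)$: Lattices

Regular line networks are analyzed in [1]. In the plane, the triangular lattice gains about 3.4 dB over the Poisson layout [4]. On the basis of numerical comparisons, Malik and Jacquet [6] conjectured that it maximizes the rate received at a random location.

### C. Extremal properties of the triangular lattice

Fejes Tóth's moment theorem [7] shows that hexagonal cells optimize every monotone function of the link distance at a given density. It does not involve interference. His bound on Minkowskian arrangements of discs [8] is the limit $\tau\to\infty$ of our Proposition 2. Dissecting Voronoi cells into right triangles is a classical method of that subject.

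The universal optimality of the triangular lattice, conjectured in [10] and the subject of the recent preprint [11], concerns pair energies at a fixed density. The functional (1) is not of this type, and that result is not used here.

From Theil's proof of crystallization [9] we take the idea of expanding long-range terms on nearly perfect patches and charging the rest to defects.

## III. The Case of a Single Interferer

We begin with an inequality for one triangle. For $0<b\le1$, let

$$\Gamma_T(b)\triangleq\frac1{1+b/3}-\frac12\sum_{i=1}^3\frac{t_i(t_j+t_k)}{1+bt_i^2}.$$

**Proposition 1 (Inequality for one triangle).** *Every triangle satisfies $\Gamma_T(b)\ge\frac1{20}\min\{1,bX(T)\}$. If $T$ is obtuse, $t\triangleq-\min_it_i$, and $\frac14\le bt^2\le1$, then also $\Gamma_T(b)\ge t^2/50$.*

*Proof.* Put $\sigma_1=t_1+t_2+t_3>0$, $\sigma_3=t_1t_2t_3$, $Y=1-3\sigma_1\sigma_3$, and $V=\sigma_3(\sigma_1-9\sigma_3)$. Then

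$$Q\triangleq\prod_i(1+bt_i^2)=1+b(1+X)+b^2(1-2\sigma_1\sigma_3)+b^3\sigma_3^2 .$$

Since $t_i(t_j+t_k)=1-t_jt_k$,

$$Q\sum_i\frac{t_i(t_j+t_k)}{1+bt_i^2}=2+b(1+X+\sigma_1\sigma_3)+b^2(\sigma_1\sigma_3-3\sigma_3^2).$$

Combining these two identities yields

$$2\Big(1+\frac b3\Big)Q\,\Gamma_T(b)=b\Big[\Big(1-\frac b3\Big)X+\frac{1+5b}3\,Y-\frac{b+b^2}3\,V\Big].\tag{2}$$

Suppose $\sigma_3\ge0$. The three products $t_it_j$ are nonnegative and sum to 1, so $Y\ge0$. Schur's inequality for these products gives $Y-V=1-4\sigma_1\sigma_3+9\sigma_3^2\ge0$. Hence (2) is at least $\frac23bX$, while $Q\le4+bX$.

Suppose $\sigma_3<0$. Then $Y\ge1-2\sigma_1\sigma_3$ and $-V\ge9\sigma_3^2$. With $P=bX+b^2Y+b^2\sigma_3^2\ge bX$, the expression (2) is at least $\frac23P$, while $Q\le2+P$.

In both cases $\Gamma_T(b)\ge bX/(16+4bX)$, which proves the first claim.

For the second claim, let $t_1=-t$. Then $t_2,t_3>t$, so $Q\le50\,b^2t_2^2t_3^2$. Also, (2) is at least $3b^2\sigma_3^2=3b^2t^2t_2^2t_3^2$. ∎

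Let $r_1\le r_2$ be the distances from the receiver to its two nearest base stations. For $\tau\ge1$, write $\kappa=\tau^2-1$ and

$$q_\tau(t)\triangleq\frac4{\big(1+\sqrt{1+\kappa(1+t^2)}\,\big)^2},\qquad g(\tau)\triangleq\sqrt3\int_0^{1/\sqrt3}q_\tau(t)\,dt .$$

**Proposition 2 (Optimality for the nearest interferer).** *For every layout and every $\tau>1$,*

$$\mathbb P[r_2/r_1\ge\tau]\le g(\tau),$$

*with equality only for triangular lattices.*

*Proof.* Let $A^0_x(\tau)$ be the area of the part of the cell of $x$ in which the facing neighbor is at least $\tau$ times as far away as $x$. Then $\mathcal A\,\mathbb P[r_2/r_1\ge\tau]\le\sum_xA_x^0(\tau)$. For a triangular lattice this is an equality, because the facing neighbor is the second nearest base station.

Take a Delaunay edge of length $a$ whose opposite angles have cotangents $t$ and $t'$. The dual Voronoi edge extends along the bisector from height $-at'/2$ to height $at/2$. On the ray to the point at height $av/2$, the counted segment is a fraction $\sqrt{q_\tau(v)}$ of the part inside the cell. The two sectors at this edge therefore contribute $\frac{a^2}4\int_{-t'}^tq_\tau$. Since $q_\tau$ is even, we can regroup by triangles:

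$$\sum_xA_x^0(\tau)=\sum_T\frac{|T|}2\sum_i(t_j+t_k)\int_0^{t_i}q_\tau .\tag{3}$$

This identity includes obtuse triangles, for which one integral is negative.

The Stieltjes transform of the semicircle law $\nu(dw)=\frac8\pi\sqrt{w(1-w)}\,dw$ on $[0,1]$ is

$$\int\frac{\nu(dw)}{1+wz}=\frac4{(1+\sqrt{1+z})^2}.$$

Consequently,

$$\int_0^tq_\tau=\iint_{[0,1]^2}\frac{t}{1+bt^2}\,\frac{dv\,\nu(dw)}{1+w\kappa},\qquad b\triangleq\frac{v^2w\kappa}{1+w\kappa}.$$

Inserting this in (3) gives

$$\sum_xA_x^0(\tau)=g(\tau)\mathcal A-\sum_TM_\tau(T),\qquad M_\tau(T)\triangleq|T|\iint\Gamma_T(b)\,\frac{dv\,\nu(dw)}{1+w\kappa}.\tag{4}$$

By Proposition 1, $M_\tau(T)>0$ unless $T$ is equilateral, in which case it is zero. ∎

With fading gains $h_1,h_2$ of any distribution, the SIR due to the nearest interferer is $(h_1/h_2)(r_2/r_1)^\alpha$. By Proposition 2, the triangular lattice makes it stochastically largest for every $\alpha$. Further interferers only reduce the SIR, so every layout obeys

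$$p_s(\theta)\le\mathbb E\,g\big(\max\{1,(\theta h_2/h_1)^{1/\alpha}\}\big).\tag{5}$$

## IV. Networks with Rayleigh Fading

From here on, $\alpha\ge20$.

### A. The covered set as a random intersection of discs

Give each interferer an independent threshold

$$\tau_j=\max\{1,\theta^{1/\alpha}e^{L_j/\alpha}\},$$

where $L_j$ is standard logistic. Then $\mathbb P[\tau_j\le t]=1/(1+\theta t^{-\alpha})$ for $t\ge1$. So the integral in (1) over the cell of $x$ is the mean area of the set

$$\{y:\ |y-x_j|\ge\tau_j|y-x|\text{ for all }j\}.$$

With $s_j\triangleq F(u_j,\tau_j)/\ell_j$, this set extends to distance $1/\max_js_j$ along the ray. The area removed by the interferers other than the facing neighbor is

$$D_x\triangleq\frac12\,\mathbb E\int\Big(s_0^{-2}-\big(\max_js_j\big)^{-2}\Big)\,d\varphi .$$

The integrand is nonnegative. Define the *margin* $M(T)\triangleq\mathbb EM_{\tau_0}(T)$, and let $\mathcal M\triangleq\sum_TM(T)$. By (4),

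$$p_s\,\mathcal A=\mathbb Eg(\tau_0)\,\mathcal A-\mathcal M-\sum_xD_x,\qquad \hat p_s=\mathbb Eg(\tau_0)-\frac2{\sqrt3}\hat D .\tag{6}$$

It remains to show that $\sum_xD_x$ falls short of its lattice value by less than $\mathcal M$.

### B. Scales

The estimates become uniform in $\theta$ when they are expressed through

$$\bar\tau\triangleq\max\{\theta^{1/\alpha},1+1/\alpha\},\quad\beta^2\triangleq\min\{1,\bar\tau^2-1\},\quad\mu\triangleq\frac{\min\{1,\theta\}}{\bar\tau^2},\quad m\triangleq\mu\beta^2 .$$

Note that $\beta^2\ge2/\alpha$. For two independent thresholds $\tau_0$ and $\tau_j$,

$$\mathbb E\big[\tau_0^{-n}\min\{1,\tau_j-1\}(\tau_j-\tau_0)_+\big]\le Cm\,\bar\tau^{3-n}/\alpha,\qquad n=2,3,\tag{7}$$

$$\mathbb E\big[\tau_0^{-2}\mathbf 1\{\tau_j\ge\ell\tau_0\}\big]\le C\mu\,\ell^{-\alpha/2},\qquad\ell>1.\tag{8}$$

If $\bar\tau\ge2$, then $m=\mu$ and

$$\mathbb E\tau_0^{-2}\le Cm,\qquad\mathbb E\big[\tau_0^{-3}(1+(\tau_j-\tau_0)_+)\big]\le Cm\,(1/\bar\tau+1/\alpha).\tag{9}$$

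For $\theta\le1$, the bounds (7) and (8) follow from $\mathbb P[\tau_j>t]\le\theta t^{-\alpha}$ and $m\ge c\theta/\alpha$.

For $\theta\ge1$, put $\Lambda=1+|L_0|+|L_j|$. Both thresholds lie between $\bar\tau e^{-\Lambda/\alpha}$ and $\bar\tau e^{\Lambda/\alpha}$, so

$$|\tau_j-\tau_0|\le2\bar\tau(\Lambda/\alpha)e^{\Lambda/\alpha},\qquad\min\{1,\tau_j-1\}\le C\beta^2\Lambda e^{\Lambda/\alpha}.$$

The exponential tails of $\Lambda$ give (7) and (9). For (8), use $\mathbb P[\tau_j\ge\ell\tau_0\mid\tau_0]\le(\theta\ell^{-\alpha}\tau_0^{-\alpha})^{1/2}$ and $\mathbb Ee^{-(1/2+2/\alpha)L_0}\le C$.

**Proposition 3 (Size of the margin).** *If $T$ has sides $a_1\le a_2\le a_3$, then*

$$M(T)\ge c\mu\,|T|\min\{1,\beta^2X\}\ge cm\,|T|\min\{1,X\},\tag{10}$$

$$M(T)\ge c\mu\beta\,a_1a_2\min\{1,\beta^2X\}.\tag{11}$$

*Proof.* Restrict (4) to $w\in[\frac14,\frac34]$ and to the event $\bar\tau\le\tau_0\le\bar\tau(1+1/\alpha)$, whose probability is at least $c\min\{1,\theta\}$. There $1+w\kappa\le C\bar\tau^2$, and $b=v^2B^2$ with $c\beta\le B\le1$. Integrating over $v\ge\frac12$ and using Proposition 1 gives (10).

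Let $t=\max\{1,-\min_it_i\}$. Then $|T|\ge ca_1a_2/t$. If $t\le1/B$, (11) follows from (10). Otherwise, integrate over $1/(2Bt)\le v\le1/(Bt)$ and use the second part of Proposition 1. This gives $M(T)\ge c\mu|T|t\ge c\mu a_1a_2$. ∎

## V. Networks with Nearly Regular Node Placement

### A. Regular patches

Let $\eta_1$ be a small constant, to be fixed later, and put $\eta_k=\eta_1/k^4$. A *step* leads from a triangle to an adjacent one.

- A base station $x$ is *$k$-regular* if all triangles within $2k$ steps of a triangle at $x$ have $X\le\eta_k$.
- A triangle is *$k$-deep* if all triangles within $8k$ steps of it have $X\le\eta_k$.

Follow a path of at most $8k$ steps through triangles with $X\le\eta_k$. Compare it with the lattice path that makes the same turns, after matching the first edges by a similarity. Lengths and directions differ by $O(k\sqrt{\eta_k})$, and positions differ by $O(k^2\sqrt{\eta_k})=O(\sqrt{\eta_1})$.

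For small $\eta_1$, two lattice paths with the same end therefore lead to triangles with a common interior point, that is, to the same triangle. So the neighborhood of a $k$-deep triangle is a slightly deformed piece of the lattice. Likewise, the lattice hexagon $H_k$ of radius $k$ is identified with a patch around each $k$-regular base station, uniquely up to the 12 symmetries of $H_k$. *Tier $k$* consists of the lattice points at graph distance $k$ from the center.

### B. Decomposition by tiers

Let $x$ be 1-regular. The rays to its six neighbors and to its six Voronoi vertices divide its cell into twelve sectors. Map each lattice sector affinely in the angle onto the corresponding sector of $x$. This defines a map $\hat\varphi\mapsto\varphi$ with derivative $J$. Both $\varphi$ and $J$ depend smoothly on the positions of the six neighbors.

Assign thresholds to all lattice points, using the same thresholds as the corresponding points of the patch. Let $B_j$ be the event that $j$ maximizes $\hat s_j$ in direction $\hat\varphi$ *in the lattice*. Ties have measure zero, and $B_j$ does not depend on the actual positions. Define

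$$f_j\triangleq\frac J2\,(s_0^{-2}-s_j^{-2}),\qquad D_{x,k}\triangleq\sum_{j\text{ in tier }k}\mathbb E\int\mathbf 1_{B_j}f_j\,d\hat\varphi .$$

For two first-tier neighbors $i$ and $j$, also define

$$G_{ij}\triangleq\mathbb E\int\mathbf 1_{B_i}\frac J2\,(s_i^{-2}-s_j^{-2})_+\,d\hat\varphi .$$

Choosing any index in place of the maximizer gives a lower bound on $D_x$. We choose the lattice maximizer if $x$ is $k$-regular for its tier $k$, and the facing neighbor otherwise. On $B_i$, we switch to $j$ when this is better. Hence

$$D_x\ge\max_{i,j}G_{ij}+\sum_{k:\ x\text{ is }k\text{-regular}}D_{x,k}.\tag{12}$$

In the lattice, $\hat D=\sum_k\hat D_k$ with $\hat D_k\ge0$.

Derivatives below are taken with respect to the positions, near the unit lattice, with $\hat\varphi$ and the thresholds fixed. We have $\partial_u\log F=(u^2+\tau^2-1)^{-1/2}$. So

$$|\partial_u\log F|+|\partial_u^2\log F|\le C/\tau\qquad\text{if }u\ge0.4\text{ or }\tau\ge1.1.\tag{13}$$

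This always applies to the facing neighbor. If it also applies to $j$, then on $B_j$ the function $f_j$ and its first two derivatives are bounded by $C\tau_0^{-2}$, because $\hat s_j\ge\hat s_0\ge\tau_0$.

### C. The first tier

**Proposition 4 (First tier).** *We have $\hat D_1\le Cm/\alpha$. Moreover, for every $\varepsilon>0$ the following holds if $\eta_1$ is small enough and $\alpha$ is large enough, both depending only on $\varepsilon$. For all $\theta$ and every 1-regular $x$,*

$$D_{x,1}+\max_{i,j}G_{ij}\ge\frac{\hat D_1}6\sum_{j=1}^6\ell_j^2-\varepsilon m\sum_{T\ni x}|T|X(T).\tag{14}$$

*Proof.* Normalize by a similarity so that $x$ is at the origin and its neighbors are within $\delta$ of the unit hexagon, where $\delta^2\le C\sum_{T\ni x}X(T)$. After renaming $\varepsilon$, it suffices to bound the error in (14) by $\varepsilon m\delta^2$.

*Step 1: Location of $B_j$.* We work in the lattice, with $j\ne0$ in the first tier. On $B_j$, the point of the ray at distance $r=1/\hat s_j$ has distances $d_j=\tau_jr$ from $x_j$ and $d_0\ge\tau_0r$ from $x_0$. Also, $d_j^2-d_0^2=2r(u_0-u_j)$ and $\hat s_j\ge\max\{1,\tau_j-1\}\ge\tau_j/2$. It follows that

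$$\tau_j-\tau_0\ge(u_0-u_j)/2 .$$

Let $\omega$ be the angle between the ray and the Voronoi vertex of its sector.

- For the other neighbor adjacent to that vertex, $u_0-u_j=\sin\omega$ and $u_j\ge\frac12$.
- For the remaining four neighbors, $u_0-u_j>\frac13$, so $\tau_j>\frac76$.

Thus (13) applies on $B_j$, and $B_j$ has angular measure at most $C\min\{1,(\tau_j-\tau_0)_+\}$.

Since $\hat s_j\le F(u_0,\tau_j)$, we also have

$$0\le\log(\hat s_j/\hat s_0)\le C(\tau_j-\tau_0)/\tau_0\qquad\text{on }B_j.\tag{15}$$

Now (7) with $n=3$ gives $\hat D_1\le Cm/\alpha$.

*Step 2: The linear term.* Consider a smooth function of the six neighbors that is invariant under rotations and under the symmetries of the hexagon, is homogeneous of degree 2, and equals $\hat D_1$ at the lattice. By symmetry, its gradient at the lattice is radial and has the same size at each neighbor. By Euler's identity, the function agrees to first order with $\frac16\hat D_1\sum\ell_j^2$. The function $D_{x,1}$ is of this kind.

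*Step 3: The case $\bar\tau\le\varepsilon_1\alpha$.* Here $\varepsilon_1$ is a small constant. On $B_j$, the second derivatives of $f_j$ are at most

$$C\tau_0^{-2}\min\{1,\tau_j-1\}.$$

This needs a proof only for the neighbor adjacent to the Voronoi vertex, with $\tau_j\le2$. In that case $f_j$ is smooth in $\omega$, $\tau_0$, $\tau_j$, and the positions. It vanishes for all positions when $\omega=0$ and $\tau_0=\tau_j=1$, because both segments then end at the Voronoi vertex. Its derivatives in the positions are therefore $O(\omega+\tau_j-1)$, which is $O(\tau_j-1)$ on $B_j$.

By (7) with $n=2$, the Hessian of $D_{x,1}$ is at most $Cm\bar\tau/\alpha\le C\varepsilon_1m$. Fix $\varepsilon_1$ so that this is at most $\varepsilon m$. Then (14) follows from Step 2.

*Step 4: The case $\bar\tau>\varepsilon_1\alpha$.* Put $Z=\log(\max_j\ell_j/\min_j\ell_j)\le C\delta$ and $R=F(u_0,\tau_0)^2/F(u_j,\tau_j)^2$. Then

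$$f_j=\frac J{2s_0^2}\,(1-R)+\frac{JR}{2s_0^2\ell_0^2}\,(\ell_0^2-\ell_j^2).$$

By (13) and (15), the second derivatives of the first term are at most $C\tau_0^{-3}(1+\tau_j-\tau_0)$ on $B_j$. The sum of the integrated first terms is a function of the kind considered in Step 2.

In the second term, replace the coefficient of $\ell_0^2-\ell_j^2$ by its lattice value. The error is at most $C\tau_0^{-2}\delta Z$. What remains integrates to a linear form in $\ell_1^2,\dots,\ell_6^2$ whose coefficients are equal and sum to zero, so it vanishes. By (9),

$$D_{x,1}\ge\frac{\hat D_1}6\sum_j\ell_j^2-Cm\Big(\frac1{\bar\tau}+\frac1\alpha\Big)\delta^2-Cm\,\delta Z .\tag{16}$$

For large $\alpha$, the middle term is at most $\varepsilon m\delta^2/2$ in size. The same holds for the last term if $Z\le\varepsilon_2\delta$, for a suitable $\varepsilon_2$ depending on $\varepsilon$.

*Step 5: The gain from switching.* Suppose that $\bar\tau>\varepsilon_1\alpha$ and $Z>\varepsilon_2\delta$. Let $i$ and $j$ be the neighbors with the largest and the smallest $\ell$.

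For a first-tier point $n$ with $L_n$ in a bounded range,

$$\alpha\log(\hat s_n/\bar\tau)=L_n+O(1/\varepsilon_1),$$

and the derivative of the left side in $L_n$ tends to 1 as $\alpha\to\infty$. For each direction, impose the following conditions:

- $0\le L_i\le1$.
- $0<\log(\hat s_i/\hat s_j)<\min\{Z/2,1/\alpha\}$.
- $L_n\le-C/\varepsilon_1$ for the other four neighbors.
- $\tau_n\le0.9\,\hat\ell_n\bar\tau$ for all points in higher tiers.

The second condition confines $L_j$ to an interval of length at least $c\min\{1,\alpha Z\}$ within $|L_j|\le C/\varepsilon_1$. The last condition fails with probability at most $\sum_n(0.9\hat\ell_n)^{-\alpha}$, which tends to 0. So all four conditions hold with probability at least $c_\varepsilon\min\{1,\alpha Z\}$, where $c_\varepsilon>0$ depends only on $\varepsilon$.

The conditions imply $B_i$. By (13), at the actual positions they also imply

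$$\log(s_j/s_i)\ge Z-Z/2-C\delta/\bar\tau\ge Z/4$$

for large $\alpha$. Hence $G_{ij}\ge c_\varepsilon mZ\min\{1,\alpha Z\}$, after reducing $c_\varepsilon$.

The last term in (16) is at most $CmZ^2/\varepsilon_2$ in size, and $Z\le C\sqrt{\eta_1}$. So $G_{ij}$ exceeds it when $\eta_1$ is small and $\alpha$ is large. ∎

### D. The higher tiers

**Proposition 5 (Higher tiers).** *For $k\ge2$, let $W_k\triangleq Ck^C\mu\,(\sqrt3k/2)^{-\alpha/2}$. There are coefficients $\omega_k(e)$ on the edges of $H_k$, invariant under its symmetries, with $|\omega_k(e)|\le W_k$ and $\sum_e\omega_k(e)=\hat D_k\le W_k$. For every $k$-regular $x$, they satisfy*

$$D_{x,k}\ge\sum_{e\in H_k}\omega_k(e)|e|^2-W_k\sum_{T\in H_k}|T|X(T),\tag{17}$$

*where lengths and areas are those of the patch around $x$.*

*Proof.* A point $j$ in tier $k$ has $\hat\ell_j\ge\sqrt3k/2\ge\sqrt3$. Moreover,

$$\hat s_j\le(1+\tau_j)/\hat\ell_j,\qquad\hat s_0\ge F(\sqrt3/2,\tau_0)\ge\tau_0+\sqrt3-1 .$$

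So $B_j$ implies $\tau_j\ge\hat\ell_j\tau_0$, and (13) applies. By (8), $D_{x,k}$ and its first two derivatives in the positions are bounded by $W_k$.

Choose a path of at most $2k$ steps to each vertex of $H_k$, and lay out the triangles along these paths. This expresses the positions, up to a rigid motion, as smooth functions of the squared edge lengths. Thus $D_{x,k}$ becomes a function of the variables $|e|^2$ that is homogeneous of degree 1.

Scale one edge at $x$ to unit length. On the segment from $(1,\dots,1)$ to the actual values, all triangles have distortion $O(\eta_k)$. The first two derivatives of the positions are therefore at most $Ck^C$ there. Furthermore,

$$(|e|^2-1)^2\le Ck\sum_{T\in H_k}X(T).$$

Taylor's formula and Euler's identity now give (17), after enlarging $C$. Averaging over the 12 identifications of the patch makes the coefficients invariant. ∎

## VI. Networks with Arbitrary Node Placement

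### A. The cost of defects

Let $U_k$ be the total area of the triangles that are not $k$-deep. Let $\mathcal D$ be the sum of $D_x$ over the base stations that are not 1-regular. This term is needed because a very thin triangle has almost no margin. Such a triangle has two nearly coincident vertices, and their mutual interference appears in $\mathcal D$.

**Proposition 6 (Area near defects).** *For all $k\ge1$,*

$$U_k\le\frac{Ck^2}{m\beta\eta_k}\,(\mathcal M+\mathcal D).\tag{18}$$

*Proof.* Call a triangle *good* if $X\le\eta_k$, and *bad* otherwise. By (10), the bad triangles have total area at most $C\mathcal M/(m\eta_k)$.

From a good triangle that is not $k$-deep, take a shortest path to a bad one, and let $e$ be the last edge crossed. The good triangles on this path have size comparable to $|e|$ and lie within distance $Ck|e|$ of $e$. So the triangles that lead to a given $e$ have total area at most $Ck^2|e|^2$.

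It therefore suffices to charge each edge $e$ between a good triangle $T_0$ and a bad triangle $T_1$ to an amount at least $cm\beta\eta_k|e|^2$ of $\mathcal M+\mathcal D$, with bounded multiplicity.

Scale so that $|e|=1$. Put $e_0=e$ and $h=\beta^2/100$. Let $\lambda_i$ be the shortest side of $T_i$. As long as $\lambda_1+\dots+\lambda_i\le h$, the triangle $T_i$ is a needle, and one of its two long sides is $e_{i-1}$. Let $e_i$ be the other long side, and let $T_{i+1}$ be the triangle across it. Stop at the first $n$ with $\lambda_1+\dots+\lambda_n>h$.

The chain can be retraced uniquely through the needles to $T_0$. So it does not repeat itself, and it stops because it stays in a bounded region. For the same reason, a triangle lies in at most three chains after their starting triangles, and an edge is crossed by at most two.

A triangle with one side close to 1 and shortest side $\lambda\le0.1$ has $X\ge c/\lambda^2$. There are three cases.

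*Case 1: $\lambda_1+\dots+\lambda_{n-1}\ge h/2$.* By (11), each needle has margin at least $c\mu\beta\lambda_i$. The total is at least $c\mu\beta h\ge cm\beta$.

*Case 2: $\lambda_n>h/2$ and $T_n$ is bad.* By (11),

$$M(T_n)\ge c\mu\beta\lambda_n\min\{1,\beta^2X\}.$$

If $\lambda_n\ge0.1$, use $X>\eta_k$. Otherwise, use $X\ge c/\lambda_n^2$. Either way, $M(T_n)\ge cm\beta\eta_k$.

*Case 3: $T_n$ is good.* Then $n\ge2$, so $T_1$ is a needle. Let $z_0$ be the endpoint of $e_0$ on its short side. Each $e_i$ with $i<n$ has an endpoint $z_i$ within $h$ of $z_0$, and each $z_i$ has another base station within distance $h$. In particular, $z_i$ is not 1-regular.

The Voronoi edges dual to $e_0,\dots,e_{n-1}$ form a path between the circumcenters of $T_0$ and $T_n$. These lie on opposite sides of $e_0$, both at distance more than $\frac14$ from its line. So the path crosses the strip of half-width $\frac14$ around that line. Within the strip, it stays within $O(h)$ of the bisector of $e_0$, and its edges are almost parallel to that bisector. Seen from the respective $z_i$, these edges therefore subtend a total angle of at least $c$.

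In these directions, consider the event that the facing neighbor has threshold at most $\bar\tau$ and the nearby base station has threshold at least $\bar\tau$. Its probability is at least $c\min\{1,\theta\}$. On this event,

$$s_0\le3\bar\tau,\qquad\max_js_j\ge(\bar\tau-1)/h\ge6\bar\tau .$$

These sectors thus contribute at least $c\mu\ge cm\beta$ to $\mathcal D$. ∎

### B. Optimality of the triangular lattice

**Proposition 7 (Optimal layout).** *There are absolute constants $\alpha_0$ and $c>0$ such that, for all $\alpha\ge\alpha_0$, all $\theta>0$, and every periodic layout,*

$$p_s(\theta)\le\hat p_s(\theta)-\frac{cm}{\mathcal A}\sum_T|T|\min\{1,X(T)\}.\tag{19}$$

*In particular, $p_s(\theta)\le\hat p_s(\theta)$, with equality only for triangular lattices.*

*Proof.* Write (14) in the form of (17), with $\omega_1(e)=\hat D_1/6$ on the six edges at $x$ and zero on the others. These coefficients are bounded by $W_1\triangleq Cm/\alpha$. We insert (14) and (17) into (12) and sum over the 1-regular base stations. A given edge or triangle belongs to the patches of at most $Ck^2$ base stations that are $k$-regular.

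*Quadratic terms.* These involve only triangles with $X\le\eta_1$. By (10), their total size is at most

$$C\Big(\varepsilon+\frac1m\sum_{k\ge2}k^2W_k\Big)\mathcal M .$$

Since $\mu/m\le\alpha$, the sum over $k$, divided by $m$, tends to 0 as $\alpha\to\infty$, uniformly in $\theta$. Fix $\varepsilon$ so that the total is at most $\mathcal M/4$ for large $\alpha$, and then fix $\eta_1$ according to Proposition 4.

*Linear terms.* Let $\Omega_k(e)$ be the total coefficient that the edge $e$ receives from tier $k$.

If $e$ belongs to a $k$-deep triangle, its neighborhood is a copy of the lattice, and every base station whose hexagon $H_k$ contains $e$ is $k$-regular. The lattice has three edges per vertex, and they are equivalent under its symmetries. Hence $\Omega_k(e)=\hat D_k/3$.

Any other edge with $\Omega_k(e)\ne0$ belongs to a nearly equilateral triangle that is not $k$-deep, and it has $|\Omega_k(e)|\le Ck^2W_k$.

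By Weitzenböck's inequality,

$$\sum_e\Omega_k(e)|e|^2\ge\frac{\hat D_k}6\sum_{T\ k\text{-deep}}\ \sum_ia_i^2-Ck^2W_kU_k\ge\frac2{\sqrt3}\hat D_k\mathcal A-Ck^2W_kU_k .$$

By (18) and $\beta\ge\alpha^{-1/2}$,

$$\sum_kCk^2W_kU_k\le\frac C{\eta_1}\Big(\frac1{\sqrt\alpha}+\alpha^{3/2}\sum_{k\ge2}k^C(\sqrt3k/2)^{-\alpha/2}\Big)(\mathcal M+\mathcal D).$$

For $\alpha$ above an absolute constant, this is at most $(\mathcal M+\mathcal D)/4$.

*Conclusion.* Adding the base stations that are not 1-regular, we obtain

$$\sum_xD_x\ge\mathcal D+\frac2{\sqrt3}\hat D\mathcal A-\frac{\mathcal M}4-\frac{\mathcal M+\mathcal D}4\ge\frac2{\sqrt3}\hat D\mathcal A-\frac{\mathcal M}2 .$$

By (6), $p_s\le\hat p_s-\mathcal M/(2\mathcal A)$, and (10) gives (19). If the sum in (19) vanishes, all triangles are equilateral, so the layout is a triangular lattice. ∎

## VII. Throughput and Capacity

Now let the base stations form a simple stationary point process that is almost surely nonempty and has finite intensity. The receiver is at the origin. As in [1], the throughput at threshold $\theta$ is $p_s(\theta)\log(1+\theta)$, and the ergodic capacity is $\mathbb E\log(1+\mathrm{SIR})$.

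**Proposition 8 (Stationary layouts).** *For $\alpha\ge\alpha_0$, the SIR of every such layout is stochastically dominated by that of the triangular lattice. Consequently, the triangular lattice maximizes the throughput at every rate and the ergodic capacity, and it minimizes the MISR. The bound (5) holds for every such layout and every $\alpha>2$.*

*Proof.* Repeat the points in $[-n,n)^2$ periodically, inserting one point if there are none. Place the receiver uniformly in this square. Proposition 7 and (5) apply to each realization.

Fix a radius $\rho$. With probability tending to 1, the disc of radius $\rho$ around the receiver lies inside the square and no point was inserted. So the pattern in this disc converges in total variation to that of the original process.

If the intensity is $\lambda$, the mean interference from outside the disc is $(\lambda+o(1))\,2\pi\rho^{2-\alpha}/(\alpha-2)$ for the periodic pattern. The same formula, without the $o(1)$, holds for the original process. Letting first $n\to\infty$ and then $\rho\to\infty$ transfers both inequalities.

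The remaining claims follow from

$$\mathbb E\log(1+\mathrm{SIR})=\int_0^\infty\frac{p_s(\theta)}{1+\theta}\,d\theta,\qquad\mathrm{MISR}=\lim_{\theta\to0}\frac{1-p_s(\theta)}\theta .\qquad∎$$

## VIII. Discussion and Concluding Remarks

We have optimized the outage probability over all placements of the base stations. The results are as follows:

- For $\alpha\ge\alpha_0$ and Rayleigh fading, the triangular lattice is optimal at all thresholds simultaneously. No clustering, randomness, or mixture of cell sizes improves any percentile of the SIR.
- The optimum is stable. By (19), the loss of a periodic layout is at least proportional to the area-weighted distortion of its Delaunay triangles, truncated at 1.
- In the same range of $\alpha$, the SIR gain of the triangular lattice in the sense of [4] is the largest possible.
- For the nearest interferer, the triangular lattice is optimal for every exponent and every fading law, and (5) limits the success probability of all layouts.

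The result with all interferers falls short of the full conjecture. The proof treats the interferers beyond the facing neighbor as a perturbation. It does not provide a numerical value of $\alpha_0$, and it should not be expected to reach the practical range $3\le\alpha\le5$. In that range, the question remains open. Other extensions that are not covered include noise, ALOHA among the base stations, and general fading with all interferers present.
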